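# Homological tilting modules: an intrinsic criterion and the classification over commutative rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** A good tilting module $T$ with endomorphism ring $B$ is *homological* if the kernel of $T\otimes^{\mathbf L}_B-$ comes from a homological ring epimorphism. Chen and Xi characterized this property by the cohomology of a complex built from $T$. Over an arbitrary ring we give a criterion that involves only the tilting class, so the property is invariant under equivalence. Over an arbitrary commutative ring we classify the homological tilting modules by a divisibility condition on ideals. Over a commutative noetherian ring they are exactly the good tilting modules of projective dimension at most one. This proves a conjecture of Bazzoni, without its Gorenstein hypothesis. Over non-noetherian commutative domains they exist in every projective dimension.

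## 1. Introduction

Let $A$ be a ring. Modules are left modules and $D(A)$ is the unbounded derived category. A module $T$ is *tilting* if

- $\operatorname{pd}T<\infty$,
- $\operatorname{Ext}^i_A(T,T^{(\kappa)})=0$ for all $i>0$ and all cardinals $\kappa$, and
- there is an exact sequence
$$0\to A\to T_0\to\cdots\to T_m\to0,\qquad T_i\in\operatorname{Add}T. \tag{1}$$

It is *$n$-tilting* if $\operatorname{pd}T\le n$, and *good* if one can take all $T_i\in\operatorname{add}T$. Its *tilting class* is
$$\mathcal T=\{M:\operatorname{Ext}^{>0}_A(T,M)=0\}.$$
Two tilting modules are *equivalent* if they have the same tilting class. Every tilting module is equivalent to a good one.

Let $T$ be good and let $B=\operatorname{End}_A(T)$, acting on the right. Then $D(B)$ is a recollement of $\operatorname{Ker}(T\otimes_B^{\mathbf L}-)$ and $D(A)$; see [BMT] and [CX2, Lemma 5.3]. One calls $T$ *homological* if this kernel is the essential image of $D(C)\to D(B)$ for a homological ring epimorphism $B\to C$.

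### Known results

Write $X^*=\mathbf R\mathrm{Hom}_A(X,A)$, and define
$$\delta(T)=\min\{d\ge0: H^i(T^*\otimes_A^{\mathbf L}T)=0\text{ for all }i>d\}.$$
Clearly $\delta(T)\le\operatorname{pd}T$. Chen and Xi proved in [CX1] that good $1$-tilting modules are homological. They then proved the following.

**Theorem (Chen–Xi [CX2, Theorem 1.1]; see also [CX3]).** *A good tilting module $T$ is homological if and only if $\delta(T)\le1$.*

They state this using $\operatorname{Hom}_A(P^\bullet,A)\otimes_AT$, where $P^\bullet$ is a projective resolution of $T$. By Remark (2) after their proof, this complex computes $T^*\otimes^{\mathbf L}_AT$.

An equivalent condition is that the modules in the kernel form an abelian subcategory of $B\text{-Mod}$ [CX2, BP]. Chen and Xi later realized the kernel as the derived category of an exact category, and added a criterion in terms of derived decompositions of $B\text{-Mod}$ [CX4]. Pan and Xu extended the realization and the abelian-subcategory criterion to big tilting complexes [PX]. Non-trivial homological tilting modules of higher projective dimension are constructed in [CX3].

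All these criteria refer to the particular module $T$ or to its endomorphism ring, whereas tilting modules are usually known only through their tilting classes. For commutative $A$, the best result I know is [CX2, Corollary 1.2(2)]: *if* $\operatorname{Hom}_A(T_{i+1},T_i)=0$ for all $i\ge1$ in (1), then $T$ is homological exactly when $\operatorname{pd}T\le1$. Bazzoni conjectured that the same conclusion holds for all good tilting modules over commutative noetherian Gorenstein rings [CX2, end of §7].

### New results

Put ${}^\perp\mathcal T=\{L:\operatorname{Ext}_A^{>0}(L,\mathcal T)=0\}$. Let $\mathcal S$ be the class of modules in ${}^\perp\mathcal T$ that have a finite resolution by finitely generated projectives. For $d\ge0$ let
$$\mathcal P_d=\{F\in D(A)\text{ perfect}:\operatorname{Hom}_{D(A)}(F,M[i])=0\text{ for all }M\in\mathcal T,\ i>d\}.$$

**Theorem A.** *Let $T$ be a good tilting module over any ring $A$, and let $d\ge0$. The following are equivalent.*

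(a) *$\delta(T)\le d$.*

(b) *For every perfect complex $P$ there is a morphism $F\to P$ with $F\in\mathcal P_d$ through which every morphism $L\to P$ with $L\in{}^\perp\mathcal T$ factors.*

(c) *$H^i(L^*\otimes^{\mathbf L}_AM)=0$ for all $L\in{}^\perp\mathcal T$, $M\in\mathcal T$ and $i>d$.*

*If $A$ is an Artin algebra, it suffices to take $L\in\mathcal S$ in* (b).

*In particular, over any ring, $\delta(T)$ depends only on $\mathcal T$, and being homological is invariant under equivalence of good tilting modules.*

Condition (b) is a form of contravariant finiteness in the sense of [AR], with an error of $d$ degrees allowed.

Now let $A$ be commutative. A *Thomason set* is a union of sets $V(I)\subseteq\operatorname{Spec}A$ with $I$ finitely generated. Given Thomason sets $Z_1\supseteq\dots\supseteq Z_n$, put
$$\mathcal F_j=\{I\subseteq A\text{ a finitely generated ideal}:V(I)\subseteq Z_j\}.$$
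The sequence is *characteristic* if $\operatorname{Ext}^i_A(A/I,A)=0$ whenever $I\in\mathcal F_j$ and $i<j$. Hrbek and Šťovíček [HS, Theorems 6.1 and 6.2] proved that characteristic sequences of length $n$ correspond bijectively to $n$-tilting classes, via
$$\mathcal T=\{M:\operatorname{Tor}^A_i(A/I,M)=0\text{ for all }1\le j\le n,\ I\in\mathcal F_j,\ i<j\}. \tag{2}$$
Our $Z_j$ is their $X_{j-1}$.

**Theorem B.** *Let $A$ be any commutative ring, and let $T$ be a good $n$-tilting module with characteristic sequence $Z_1\supseteq\dots\supseteq Z_n$. Then $T$ is homological if and only if, for each $2\le j\le n$, there is an ideal $D_j$ of $A$ such that*
$$V(D_j)\subseteq Z_{j-1}\qquad\text{and}\qquad ID_j=D_j\ \text{ for all }I\in\mathcal F_j .$$

**Theorem C.** *Let $A$ be a commutative noetherian ring or, more generally, a commutative ring with $\bigcap_r\mathfrak m^rA_{\mathfrak m}=0$ for every maximal ideal $\mathfrak m$. Then $\delta(T)=\operatorname{pd}T$ for every good tilting module $T$. In particular, $T$ is homological if and only if $\operatorname{pd}T\le1$.*

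This proves Bazzoni's conjecture for all commutative noetherian rings. Some hypothesis on the ring is needed.

**Theorem D.** *For every $n\ge1$ there is a commutative domain which has, for each $1\le d\le n$, a good tilting module $T$ with $\operatorname{pd}T=n$ and $\delta(T)=d$. In particular, homological tilting modules of every projective dimension exist over commutative domains.*

Finally, if one asks only that the kernel be abstractly equivalent to the derived category of a ring, the obstruction disappears after passing to an equivalent tilting module.

**Theorem E.** *Let $T$ be a tilting module over any ring $A$. For every sufficiently large cardinal $\kappa$, the module $T'=T^{(\kappa)}$ is good and, with $B=\operatorname{End}_A(T')$,*
$$\operatorname{Ker}(T'\otimes^{\mathbf L}_B-)\simeq D(C_\kappa).$$
*Here $C_\kappa$ is $\operatorname{End}_A(A^{(\kappa)})$ modulo the maps that factor through a finitely generated free module. Thus $D(B)$ is a recollement of $D(C_\kappa)$ and $D(A)$.*

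Such algebraic Calkin quotients appear in [PX] for a particular family of tilting complexes.

## 2. Preliminaries

Complexes are graded cohomologically, and morphisms in $D(A)$ are composed from right to left. An unadorned $\operatorname{Hom}$ is taken in $D(A)$, and $\otimes^{\mathbf L}$ means $\otimes_A^{\mathbf L}$. We write $D^{\le r}$ for the complexes with no cohomology above degree $r$. Brutal truncations give triangles
$$\sigma^{\ge r}X\to X\to\sigma^{\le r-1}X\to(\sigma^{\ge r}X)[1].$$

We use two standard facts about a tilting module $T$.

**(F1)** We have $\operatorname{Add}T=\mathcal T\cap{}^\perp\mathcal T$. Every $M\in\mathcal T$ has a resolution $\cdots\to M_1\to M_0\to M\to0$ with $M_i\in\operatorname{Add}T$. See [GT, Chapter 13].

**(F2)** Every module in ${}^\perp\mathcal T$ is a direct limit of modules in $\mathcal S$. This follows from the finite type theorem $\mathcal T=\mathcal S^\perp$ [BS] together with [AT].

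Put
$$\mathcal V=\{X\in D^{\le0}(A):\operatorname{Hom}(T,X[i])=0\text{ for all }i>0\}.$$
Call a triangle functor $\Phi:D(A)\to D(\mathbb Z)$ a *test functor* if $\Phi(\operatorname{Add}T)\subseteq D^{\le0}$ and $\Phi(D^{\le0})\subseteq D^{\le c}$ for some integer $c$. For example, $\mathbf R\mathrm{Hom}_A(T,-)$ is a test functor.

**Lemma 1.** *Every test functor maps $\mathcal V$ into $D^{\le0}$. If a family of test functors $\Phi_\lambda$ satisfies*
$$\mathcal T=\{M:\Phi_\lambda M\in D^{\le0}\text{ for all }\lambda\},$$
*then $\mathcal V=\{X\in D^{\le0}:\Phi_\lambda X\in D^{\le0}\text{ for all }\lambda\}$.*

*Proof.* Let $\Phi$ be a test functor. Suppose that a complex $Y$ is concentrated in degrees $\le0$ and that $\Phi(Y^i)\in D^{\le0}$ for all $i$. Then $\Phi Y\in D^{\le0}$. Indeed, $\Phi(\sigma^{\ge-r}Y)\in D^{\le0}$ for every $r$, and $\Phi(\sigma^{\le-r-1}Y)\in D^{\le0}$ for large $r$. By (F1), this gives $\Phi(\mathcal T)\subseteq D^{\le0}$. Injective modules lie in $\mathcal T$, so $\Phi$ maps complexes of injectives concentrated in degrees $\le0$ into $D^{\le0}$.

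Let $X\in D^{\le0}$. Represent $X$ by a complex $E$ of injective modules, and put $K=\ker(E^0\to E^1)$. Then $X\cong(\cdots\to E^{-2}\to E^{-1}\to K)$. Hence there is a triangle
$$E'\to K\to X\to E'[1],$$
where $E'$ is a complex of injectives in degrees $\le0$. So, for every test functor, $\Phi X\in D^{\le0}$ if and only if $\Phi K\in D^{\le0}$. Taking $\Phi=\mathbf R\mathrm{Hom}_A(T,-)$ shows that $X\in\mathcal V$ if and only if $K\in\mathcal T$. Both assertions follow. ∎

The next lemma is a standard property of homology theories.

**Lemma 2.** *Let $Y$ be a complex of right modules and $X$ a bounded above complex of left modules.*

1. *Every element of $H^0(Y\otimes^{\mathbf L}X)$ comes from $H^0(Y\otimes^{\mathbf L}P)$ along some morphism $P\to X$ with $P$ perfect.*
2. *Suppose that $P$ is perfect and $f:P\to X$ kills $u\in H^0(Y\otimes^{\mathbf L}P)$. Then $f$ factors as $P\xrightarrow{h}P'\to X$, where $P'$ is perfect and $h$ kills $u$.*

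*Proof.* Represent $X$ by a bounded above complex of free modules with chosen bases. It is the directed union of the subcomplexes $X_\alpha$ spanned by finitely many basis elements. So $H^0(Y\otimes^{\mathbf L}X)=\varinjlim H^0(Y\otimes_AX_\alpha)$, which gives (1).

For (2), represent $f$ by a chain map from a bounded complex of finitely generated projectives. It lands in some $X_\alpha$, and the image of $u$ vanishes for some $\beta\ge\alpha$. Take $P'=X_\beta$. ∎

For any $L$ and any perfect $P$ there is an isomorphism, natural in $P$,
$$H^0(L^*\otimes^{\mathbf L}P)\cong\operatorname{Hom}(L,P). \tag{3}$$

## 3. Arbitrary rings

**Lemma 3.** *Let $N$ be a bounded complex of modules in $\operatorname{add}T$, concentrated in degrees $\ge-d$. Then every morphism from a perfect complex to $N$ factors through an object of $\mathcal P_d$.*

*Proof.* Let $\mathcal N$ be the class of objects with this factorization property. It is closed under finite sums and direct summands.

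For perfect $F$, the functor $\operatorname{Hom}(F,-[r])$ commutes with direct limits of modules. Also $\mathcal S[r]\subseteq\mathcal P_d$ for $r\le d$. So (F2) gives $T[r]\in\mathcal N$ for $r\le d$. It remains to show that $\mathcal N$ is closed under extensions.

Let $N'\xrightarrow aN\xrightarrow bN''\to N'[1]$ be a triangle with $N',N''\in\mathcal N$, and let $f:F\to N$ with $F$ perfect. Factor $bf$ through a morphism $F\to S''$ with $S''\in\mathcal P_d$, and complete this morphism to a triangle
$$G\xrightarrow eF\to S''\to G[1].$$
Since $bfe=0$, we have $fe=af'$ for some $f':G\to N'$. As $G$ is perfect, $f'$ factors as $G\xrightarrow sS'\xrightarrow gN'$ with $S'\in\mathcal P_d$.

Let $S$ be the cone of $(e,-s):G\to F\oplus S'$. The morphism $(f,ag):F\oplus S'\to N$ vanishes on $G$, so $f$ factors through $S$. The octahedral axiom gives a triangle $S'\to S\to S''\to S'[1]$. Hence $S\in\mathcal P_d$. ∎

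**Proof of Theorem A.**

(a)⇒(b). The property in (b) passes to direct summands of $P$. So we may assume that $P$ is a bounded complex of finitely generated free modules. The functor $K^b(\operatorname{add}T)\to D(A)$ is fully faithful because $T$ has no self-extensions. Its essential image contains $A$ because $T$ is good. We may therefore identify $P$ with a bounded complex $C$ of modules in $\operatorname{add}T$. Put
$$U=\sigma^{\ge0}C,\qquad N=\sigma^{\ge-d}C,\qquad X=\sigma^{\le-d-1}C,$$
and let $u:U\to P$ be the inclusion. For $L\in{}^\perp\mathcal T$ we have $\operatorname{Hom}(L,\sigma^{\le-1}C)=0$, so every morphism $L\to P$ factors through $u$. It therefore suffices to factor $u$ through an object of $\mathcal P_d$.

The complex $U^*\otimes^{\mathbf L}X$ is a finite iterated extension of complexes
$$((C^i)^*\otimes^{\mathbf L}C^j)[i-j],\qquad i\ge0,\ j\le-d-1 .$$
By (a) these lie in $D^{\le-1}$. Thus $H^0(U^*\otimes^{\mathbf L}X)=0$.

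By (3), regard $u$ as an element of $H^0(U^*\otimes^{\mathbf L}P)$. It is killed by $P\to X$. By Lemma 2(2), this morphism factors as $P\xrightarrow hP'\to X$ with $P'$ perfect and $hu=0$. Choose a triangle
$$F_0\xrightarrow vP\xrightarrow hP'\to F_0[1].$$
Then $F_0$ is perfect and $u$ factors through $v$. The composite $F_0\to P\to X$ is zero, so $v$ factors through $N\to P$. By Lemma 3, $v$ factors through an object of $\mathcal P_d$, and hence so does $u$.

(b)⇒(c). Let $i>d$ and $z\in H^0(L^*\otimes^{\mathbf L}M[i])$. By Lemma 2(1) and (3), $z$ is the image of some $u\in\operatorname{Hom}(L,P)$ along a morphism $P\to M[i]$ with $P$ perfect. Take $F\to P$ as in (b). Then $u$ comes from $\operatorname{Hom}(L,F)=H^0(L^*\otimes^{\mathbf L}F)$. The composite $F\to P\to M[i]$ is zero because $F\in\mathcal P_d$. Hence $z=0$.

(c)⇒(a). Take $L=M=T$.

Now let $A$ be an Artin algebra, with its usual duality $(-)^\vee$. Suppose that $F\to P$ has the property in (b) for all $L\in\mathcal S$, and let $P'$ be its cone. Since $P'\cong P'^{\vee\vee}$, we have
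$$\operatorname{Hom}(-,P')\cong H^0(P'^\vee\otimes^{\mathbf L}-)^\vee .$$
This functor turns direct limits of modules into inverse limits. Let $L\in{}^\perp\mathcal T$, and write $L=\varinjlim S_\alpha$ as in (F2). Any composite $L\to P\to P'$ vanishes on every $S_\alpha$, so it is zero. Thus $L\to P$ factors through $F$, and (b) holds.

The last assertion of the theorem holds because (b) and (c) refer only to $\mathcal T$. ∎

## 4. Commutative rings

In this section $A$ is commutative, and $T$ is a good $n$-tilting module with characteristic sequence $Z_1\supseteq\dots\supseteq Z_n$. We first record four observations.

**(O1)** The families $\mathcal F_1\supseteq\dots\supseteq\mathcal F_n$ are closed under products of ideals. Every $I\in\mathcal F_1$ has zero annihilator, since $\operatorname{Hom}_A(A/I,A)=0$.

**(O2)** A module is supported in $Z_j$ if and only if each of its elements is killed by an ideal in $\mathcal F_j$. In particular, $V(D)\subseteq Z_j$ if and only if the ideal $D$ contains a member of $\mathcal F_j$.

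For the non-trivial direction, suppose $V(\operatorname{Ann}x)\subseteq Z_j$. In the constructible topology $V(\operatorname{Ann}x)$ is compact, and the sets $V(I)$ with $I\in\mathcal F_j$ form a directed open cover of it. So $V(\operatorname{Ann}x)\subseteq V(I)$ for one such $I$, and a power of $I$ kills $x$. See also [HS, §2].

**(O3)** For $n\ge1$, we have $\operatorname{pd}T=n$ if and only if $Z_n\neq\varnothing$. This follows from the bijection (2): appending $\varnothing$ to a characteristic sequence does not change the class, and equivalent tilting modules have the same projective dimension by (F1).

**(O4)** For $X\in D^{\le0}(A)$,
$$X\in\mathcal V\iff A/I\otimes^{\mathbf L}X\in D^{\le-l}\ \text{ for all }1\le l\le n,\ I\in\mathcal F_l .$$
This is Lemma 1 for the test functors $(A/I\otimes^{\mathbf L}-)[-l]$, combined with (2).

The first step is to express $\delta(T)$ in terms of supports.

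**Proposition 4.** *For $d\ge0$, we have $\delta(T)\le d$ if and only if*
$$\operatorname{Supp}\operatorname{Ext}^j_A(T,A)\subseteq Z_{j-d}\qquad\text{for all }d<j\le n .$$

*Proof.* Put $E^j=\operatorname{Ext}^j_A(T,A)=H^j(T^*)$.

Assume the support condition. It suffices to show that $E^j\otimes^{\mathbf L}T\in D^{\le d-j}$ for $0\le j\le n$. This is clear if $j\le d$. If $j>d$, then by (O2) $E^j$ is a directed union of submodules $E$, each killed by some $I\in\mathcal F_{j-d}$. For such $E$, (2) gives
$$E\otimes^{\mathbf L}_AT\cong E\otimes^{\mathbf L}_{A/I}(A/I\otimes_A^{\mathbf L}T)\in D^{\le d-j}.$$
Since Tor commutes with direct limits, the claim follows.

Conversely, assume $\delta(T)\le d$. Then $(T^*\otimes^{\mathbf L}-)[d]$ is a test functor. Let $d<j\le n$ and $\mathfrak p\notin Z_{j-d}$. For $l\ge j-d$ and $I\in\mathcal F_l$ we have $A/I\otimes^{\mathbf L}A_{\mathfrak p}=0$. So (O4) gives $A_{\mathfrak p}[j-d-1]\in\mathcal V$, the conditions for $l<j-d$ being automatic. By Lemma 1,
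$$(T^*)_{\mathfrak p}[j-d-1]\in D^{\le d}.$$
This says that $(T^*)_{\mathfrak p}\in D^{\le j-1}$. Hence $(E^j)_{\mathfrak p}=0$. ∎

Call an ideal $D$ *$j$-divisible* if $ID=D$ for all $I\in\mathcal F_j$.

**Proposition 5.** *Suppose that $\delta(T)\le d$ and $d<j\le n$.*

1. *Some $J\in\mathcal F_{j-d}$ is contained in every $I\in\mathcal F_j$.*
2. *If $d=1$, then $J$ can be chosen inside a $j$-divisible ideal.*

*Proof.* Let $C=(T_0\to\dots\to T_m)$ be the complex from (1), with $T_i\in\operatorname{add}T$ in degree $i$. Put $U=\sigma^{\ge j}C$ and $X=\sigma^{\le j-1}C$. Since $C\cong A$, there is a triangle
$$U\xrightarrow{\ \xi\ }A\to X\to U[1].$$
The $A$-module $\operatorname{Hom}(U,A)$ has a finite filtration whose factors are subquotients of the modules $\operatorname{Ext}^i_A(T_i,A)$ with $i\ge j$. As $T_i\in\operatorname{add}T$, Proposition 4 shows that all of these are supported in $Z_{j-d}$. By (O2) there is $J\in\mathcal F_{j-d}$ with $J\xi=0$. The triangle then gives:
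$$\text{for each }t\in J,\text{ the map }t:A\to A\text{ factors through }X. \tag{4}$$
The complex $X$ has its terms in $\mathcal T$ and lies in degrees $\le j-1$. So (2) gives
$$A/I\otimes^{\mathbf L}X\in D^{\le j-1-l}\qquad\text{for }I\in\mathcal F_l. \tag{5}$$

For part 1, let $I\in\mathcal F_j$ and $t\in J$. By (4), multiplication by $t$ on $A/I$ factors through $H^0(A/I\otimes^{\mathbf L}X)$. This module is zero by (5). Hence $J\subseteq I$.

For part 2, let $d=1$. Then $J^2\in\mathcal F_{j-1}$. Put $\bar A=A/J^2$ and $\bar X=\bar A\otimes^{\mathbf L}X$. By (5), $\bar X\in D^{\le0}$. Let $N=H^0(\bar X)$. Every $I\in\mathcal F_j$ contains $J^2$, so right exactness of the tensor product and (5) give
$$N/IN\cong H^0(A/I\otimes^{\mathbf L}_{\bar A}\bar X)\cong H^0(A/I\otimes^{\mathbf L}_AX)=0 .$$
Let $D\supseteq J^2$ be the ideal such that $D/J^2$ is the sum of the images of all homomorphisms $N\to\bar A$. Since $IN=N$, we obtain
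$$D=ID+J^2\qquad\text{for all }I\in\mathcal F_j .$$
By (4), multiplication by any $t\in J$ on $\bar A$ factors through $N$. Hence $J\subseteq D$. Together with $J\subseteq I$, this gives $J^2\subseteq ID$. Therefore $D=ID$. ∎

**Proposition 6.** *Let $d\ge0$. Suppose that for each $d<j\le n$ there is a $j$-divisible ideal $D_j$ containing some $J_j\in\mathcal F_{j-d}$. Then $\delta(T)\le d$.*

*Proof.* Fix $j$ with $d<j\le n$, and put
$$X=D_j\otimes^{\mathbf L}D_{j+1}\otimes^{\mathbf L}\cdots\otimes^{\mathbf L}D_n\in D^{\le0}.$$
Let $j\le l\le n$ and $I\in\mathcal F_l$. For $j\le k\le l$ we have $I\in\mathcal F_k$, so $ID_k=D_k$ and $A/I\otimes^{\mathbf L}D_k\in D^{\le-1}$. Now $A/I\otimes^{\mathbf L}X$ is the derived tensor product over $A/I$ of the complexes $A/I\otimes^{\mathbf L}D_k$ for $j\le k\le n$. Hence
$$A/I\otimes^{\mathbf L}X\in D^{\le-(l-j+1)},\qquad\text{that is,}\qquad A/I\otimes^{\mathbf L}X[j-1]\in D^{\le-l}.$$
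For $l<j$ the last condition is automatic. By (O4), $X[j-1]\in\mathcal V$. In particular, $\operatorname{Hom}(T,X[j])=0$.

For $t_k\in J_k$, the map $t_k:A\to A$ factors through $D_k$. Tensoring these factorizations shows that $t_j\cdots t_n:A\to A$ factors through $X$. So $t_j\cdots t_n$ kills $\operatorname{Hom}(T,A[j])=\operatorname{Ext}^j_A(T,A)$. This module is therefore killed by $J_j\cdots J_n$, which belongs to $\mathcal F_{j-d}$ by (O1). Proposition 4 finishes the proof. ∎

**Proof of Theorem B.** By the Chen–Xi theorem, $T$ is homological if and only if $\delta(T)\le1$. By (O2), $V(D_j)\subseteq Z_{j-1}$ means that $D_j$ contains a member of $\mathcal F_{j-1}$. So necessity is Proposition 5(2), and sufficiency is Proposition 6 with $d=1$. ∎

**Proof of Theorem C.** Noetherian rings satisfy the hypothesis by Krull's intersection theorem. Let $n=\operatorname{pd}T$. We may assume $n\ge1$. By (O3) there are $I\in\mathcal F_n$ and a maximal ideal $\mathfrak m\supseteq I$.

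Suppose that $\delta(T)\le n-1$. Proposition 5(1), with $d=n-1$ and $j=n$, gives $J\in\mathcal F_1$ with $J\subseteq I^r$ for all $r$. Then
$$J_{\mathfrak m}\subseteq\bigcap_r\mathfrak m^rA_{\mathfrak m}=0.$$
As $J$ is finitely generated, it is killed by some $s\notin\mathfrak m$. This contradicts (O1). Hence $\delta(T)=n$. ∎

## 5. Examples

Fix a field $k$. We begin with a small example. Let
$$A=k[x,y,t,\ t/x,\ t/x^2,\dots]\subseteq k[x^{\pm1},y,t],\qquad Z_1=V(t),\quad Z_2=V(x,y).$$
The sequence is characteristic, because $t^r$ is a non-zero-divisor and $x^r,y^r$ is a regular sequence for every $r\ge1$. The ideal $D=(t/x^r:r\ge0)$ contains $t$ and satisfies $xD=D$. By (O3) and Theorem B, the corresponding good tilting modules have projective dimension $2$ and are homological.

**Proof of Theorem D.** Order $\Gamma=\mathbb Z^n$ lexicographically, so that the standard basis satisfies $e_{j-1}>re_j>0$ for all $r\ge1$. Let $R=k[\Gamma_{\ge0}]$ be the monoid algebra, and let $t_j\in R$ be the monomial corresponding to $e_j$. Then $t_{j-1}/t_j^r\in R$ for all $r\geq 0$. Put
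$$A=R\otimes_k\cdots\otimes_kR\qquad(n\text{ factors}).$$
This is a subring of a Laurent polynomial ring, hence a domain. Let $t_{j,s}$ be the copy of $t_j$ in the $s$-th factor. Define ideals
$$I_j=(t_{j,1},\dots,t_{j,n})\quad(1\le j\le n),$$
$$K_j=(t_{j-1,s}/t_{j,s}^{\,r}:1\le s\le n,\ r\ge0)\quad(2\le j\le n).$$
Each $I_j$ is proper, and
$$I_{j-1}\subseteq K_j=I_jK_j\subseteq I_j. \tag{6}$$
For $r\ge1$ the sequence $t_{j,1}^r,\dots,t_{j,n}^r$ is regular. Indeed, the quotient by its first $s$ terms is $(R/t_j^rR)^{\otimes s}\otimes_kR^{\otimes(n-s)}$, and the next term acts injectively on this module.

Fix $1\le d\le n$, and set
$$c(j)=\min(j,\,n-d+1),\qquad Z_j=V(I_{c(j)}).$$
By (6), $Z_1\supseteq\dots\supseteq Z_n\ne\varnothing$. Every $I\in\mathcal F_j$ contains a power of $I_{c(j)}$, and hence a regular sequence of length $n$. So $\operatorname{Ext}^i_A(A/I,A)=0$ for $i<n$, and the sequence is characteristic. Let $T$ be a good tilting module for the corresponding class. By (O3), $\operatorname{pd}T=n$.

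*Upper bound.* Let $d<j\le n$. Then $c(j-d)=j-d<c(j)$. By (6), the ideal $K_{c(j)}$ is $j$-divisible and contains $I_{c(j-d)}\in\mathcal F_{j-d}$. Proposition 6 gives $\delta(T)\le d$.

*Lower bound.* Suppose that $\delta(T)\le d-1$. Proposition 5(1) with $j=n$ gives an ideal $J\in\mathcal F_{n-d+1}=\mathcal F_n$ contained in every member of $\mathcal F_n$. In particular, $J\subseteq J^2$ and $J\subseteq I_{c(n)}$. Thus $J$ is a proper, finitely generated, idempotent ideal, and it is non-zero by (O1). A domain has no such ideal. Hence $\delta(T)=d$. ∎

**Remark.** By [CX2, Corollary 1.2(1)], $T$ is homological if $T=M\oplus N$, where $\operatorname{pd}M\le1$ and the first syzygy of $N$ is finitely generated. Question 2 of [CX2] asks whether the converse holds. The examples above show that it fails even over commutative domains, because over a commutative ring no good tilting module with $\operatorname{pd}T=n\ge2$ has such a decomposition.

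To see this, suppose $T=M\oplus N$ as above, and choose $I\in\mathcal F_n$ and a prime $\mathfrak p\supseteq I$. Projective modules over $A_{\mathfrak p}$ are free, so $N_{\mathfrak p}$ is the direct sum of a free module and a finitely generated module. Since $IN=N$, Nakayama's lemma gives $N_{\mathfrak p}=0$. So $T_{\mathfrak p}$ has flat dimension at most $1$. But $A/I\otimes^{\mathbf L}T_{\mathfrak p}\in D^{\le-2}$ by (2), so this complex is zero. The sequence (1) then gives $(A/I)_{\mathfrak p}=0$, a contradiction.

## 6. Proof of Theorem E

As before, endomorphism rings act on the right. Put $F=A^{(\kappa)}$ and $T'=T^{(\kappa)}$. Take $\kappa$ infinite and so large that $T$ has a finite resolution with terms in $\operatorname{add}F$, and all $T_i$ in (1) lie in $\operatorname{add}T'$. Then $T'$ is good. Taking $\kappa$-fold direct sums of these two exact sequences, and using $\kappa\cdot\kappa=\kappa$, gives
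$$\operatorname{thick}(T')=\operatorname{thick}(F)\quad\text{in }D(A).$$

Since $T'$ has no self-extensions, $H=\mathbf R\mathrm{Hom}_A(T',-)$ is an equivalence from $\operatorname{thick}(T')$ to the category of perfect complexes over $B$. Hence $H(F)$ is a tilting complex over $B$ in the sense of Rickard, with endomorphism ring $\Lambda=\operatorname{End}_A(F)$. Derived Morita theory [R, K] gives a triangle equivalence $D(B)\simeq D(\Lambda)$ that sends $H(F)$ to $\Lambda$, compatibly with endomorphisms. It sends the direct summand $H(A)$ to $\Lambda e$, where $e\in\Lambda$ is the projection onto one coordinate.

By [CX2, Lemma 5.3],
$$\operatorname{Ker}(T'\otimes_B^{\mathbf L}-)=\{Y:\operatorname{Hom}_{D(B)}(H(A),Y[i])=0\text{ for all }i\}.$$
So the kernel is equivalent to $\{Y\in D(\Lambda):eY\text{ is acyclic}\}$.

We have $e\Lambda e=A$, $e\Lambda=F$ and $\Lambda e=\operatorname{Hom}_A(F,A)$. Since $F$ is free,
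$$\Lambda e\otimes^{\mathbf L}_{e\Lambda e}e\Lambda=\operatorname{Hom}_A(F,A)^{(\kappa)}.$$
Multiplication maps this module isomorphically onto $\Lambda e\Lambda$, the ideal of maps that factor through a finitely generated free module. Thus $\Lambda e\Lambda$ is a stratifying ideal [CPS]. Consequently, restriction along $\Lambda\to\Lambda/\Lambda e\Lambda=C_\kappa$ identifies $D(C_\kappa)$ with $\{Y:eY\text{ is acyclic}\}$. This proves the equivalence. The recollement is then the one recalled in the introduction. ∎

In particular, let $T$ be any tilting module of projective dimension at least $2$ over a commutative noetherian ring. For large $\kappa$, the kernel associated with $T^{(\kappa)}$ is the derived category of a ring. By Theorem C, it is never induced by a homological ring epimorphism from $\operatorname{End}_A(T^{(\kappa)})$.

## References

[AR] M. Auslander, I. Reiten, *Applications of contravariantly finite subcategories*, Adv. Math. 86 (1991).

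[AT] L. Angeleri Hügel, J. Trlifaj, *Direct limits of modules of finite projective dimension*, in: Rings, Modules, Algebras, and Abelian Groups, Dekker, 2004.

[BMT] S. Bazzoni, F. Mantese, A. Tonolo, *Derived equivalence induced by infinitely generated $n$-tilting modules*, Proc. Amer. Math. Soc. 139 (2011).

[BP] S. Bazzoni, A. Pavarin, *Recollements from partial tilting complexes*, J. Algebra 388 (2013); arXiv:1206.5650.

[BS] S. Bazzoni, J. Šťovíček, *All tilting modules are of finite type*, Proc. Amer. Math. Soc. 135 (2007).

[CPS] E. Cline, B. Parshall, L. Scott, *Stratifying endomorphism algebras*, Mem. Amer. Math. Soc. 124 (1996), no. 591.

[CX1] H. Chen, C. Xi, *Good tilting modules and recollements of derived module categories*, Proc. London Math. Soc. 104 (2012); arXiv:1012.2176.

[CX2] H. Chen, C. Xi, *Ringel modules and homological subcategories*, arXiv:1206.0522.

[CX3] H. Chen, C. Xi, *Good tilting modules and recollements of derived module categories, II*, J. Math. Soc. Japan 71 (2019), 515–554.

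[CX4] H. Chen, C. Xi, *Symmetric subcategories, tilting modules, and derived recollements*, Rev. Mat. Iberoam. 39 (2023), 1771–1812.

[GT] R. Göbel, J. Trlifaj, *Approximations and Endomorphism Algebras of Modules*, 2nd ed., De Gruyter, 2012.

[HS] M. Hrbek, J. Šťovíček, *Tilting classes over commutative rings*, Forum Math. 32 (2020); arXiv:1701.05534.

[K] B. Keller, *Deriving DG categories*, Ann. Sci. École Norm. Sup. 27 (1994).

[PX] S. Pan, H. Xu, *Recollements of derived categories from $n$-term big tilting complexes*, arXiv:2608.19921.

[R] J. Rickard, *Morita theory for derived categories*, J. London Math. Soc. 39 (1989).
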